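\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{que}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\frn}{\mathfrak{n}}
\newcommand{\cfn}{\mathrel{\sim_{\frn}}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{Stab}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{Natural Conjugacy in Finite Semigroups, $G$-Sets,\\ and Diagram Monoids of Arbitrary Degree}
\author{Claude}
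\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every natural conjugacy class of a finite semigroup has a normal form, unique up to conjugation in a maximal subgroup. We characterize natural conjugacy in the endomorphism monoid of any $G$-set, for any group $G$, in the finite planar diagram monoids, and in the partition and partial Brauer monoids on any set. The last result also corrects an earlier classification for finite partial Brauer monoids. Normal forms do not extend to infinite partition monoids: on a countably infinite set, natural conjugacy is a complete analytic equivalence relation in every rank greater than $1$. Finally, the partition monoid $\Pa_n$ has $(1+o(1))e^{-r-r^2/8}B_{2n}/n!$ natural conjugacy classes, where $B_{2n}$ is a Bell number and $re^r=2n$.

\vskip 2mm
\noindent\emph{$2020$ Mathematics Subject Classification}. 20M10, 20M20, 05A16, 03E15.
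\end{abstract}

\section{Introduction}

\subsection{Motivation and main goals}

Let $S$ be a semigroup, and let $S^1$ be $S$ with an identity adjoined if necessary. Konieczny \cite{Ko} introduced the equivalence relation
\begin{equation}\label{e:def}
a\cfn b\iff\exists_{g,h\in S^1}\ (\,ag=gb,\ bh=ha,\ hag=b,\ gbh=a\,),
\end{equation}
now called \emph{natural conjugacy}. The elements $g,h$ are \emph{conjugators} for $a,b$.

Ara\'ujo, Bentz, Kinyon, Konieczny, Malheiro and Mercier \cite{AB} proved that each $\frn$-class of the finite partition monoid $\Pa_n$ contains a normal form, unique up to a permutation of the points \cite[Thm.~5.8]{AB}. They also classified $\cfn$ in $\End_G(X)$ when $G$ is a finite abelian group and $X$ is a finite $G$-set \cite[Thm.~4.29]{AB}. We determine what becomes of these theorems when their restrictions are removed. Our goals are the following.

\begin{enumerate}
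\item Prove a normal form theorem for \emph{all} finite semigroups (Theorem~\ref{t:general}), and make it explicit for six families of diagram monoids, including the planar partition, Motzkin and Jones monoids (Theorem~\ref{t:diagram}).

\item Classify $\cfn$ in $\End_G(X)$ with no hypothesis on $G$ or $X$ (Theorem~\ref{t:gset}). This solves \cite[Problem~7.4]{AB}.

\item Characterize $\cfn$ in the partial Brauer monoid $\PB_X$ and in the partition monoid $\Pa_X$ for every set $X$ (Theorems~\ref{t:pb} and~\ref{t:px}).

\item Decide whether the normal form theorem extends to infinite $X$. It does not. The monoid $\Pa_X$ has just three $\frn$-classes of rank at most $1$, but in each higher rank $\cfn$ encodes homomorphic equivalence of graphs on $|X|$ vertices. For countably infinite $X$, no Borel assignment of countable structures classifies $\cfn$ up to isomorphism (Theorem~\ref{t:gadget} and Corollary~\ref{c:analytic}).

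\item Find the asymptotic number of $\frn$-classes of $\Pa_n$ (Theorem~\ref{t:count}).
\end{enumerate}

\subsection{Earlier work}

Natural conjugacy in the full transformation monoid and several of its relatives was described in \cite{Ko}; Lemma~\ref{l:factor} is an abstract counterpart of the criterion used there. The sequel \cite{AB2} to \cite{AB} shows that conjugators in an epigroup can be chosen mutually inverse. Its results on $G$-sets again assume that $G$ is finite and abelian. Our proof of the uniqueness of normal forms adapts the standard argument for the core of a finite graph \cite{HN}.

The finite Brauer monoid $\Br_n$ is treated in \cite[Thm.~5.16]{AB}. The statement for $\PB_n$ in \cite[Thm.~5.13]{AB} needs a correction, which we explain in Remark~\ref{r:error}. (Statement numbers refer to the arXiv text of \cite{AB}.)

Corollary~\ref{c:analytic} relies on a theorem of Louveau and Rosendal \cite{LR}. Our count uses Stam's urn model \cite{St}. Formulas of a similar shape, for labelled $2$-covers and line graphs, were found by Cameron, Prellberg and Stark \cite{CPS}.

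\subsection{Outline}

The abstract results are in \S\ref{s:general}. We apply them to endomorphism monoids in \S\ref{s:end}, to finite diagram monoids in \S\ref{s:finite}, and to diagram monoids on arbitrary sets in \S\ref{s:infinite}. In \S\ref{s:count} we count classes, and in \S\ref{s:problems} we record what remains open. Maps and morphisms are composed from left to right.

\section{General results on $\cfn$}\label{s:general}

\subsection{Characterizations of $\cfn$}

It is useful to compare diagrams of different sizes, so we begin in a category. For endomorphisms $a$ of $X$ and $b$ of $Y$, define $a\cfn b$ by the equations in \eqref{e:def}, with $g\colon X\to Y$ and $h\colon Y\to X$. Conjugators compose, so this is an equivalence relation. A semigroup $S$ is handled through the one-object category $S^1$. Put
\[
\St(a)=\{s\in\End(X): sa=a=as\}.
\]
The first lemma is part of \cite[Prop.~2.2]{AB}.

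\begin{lemma}\label{l:stab}
The morphisms $g,h$ are conjugators for $a,b$ if and only if $gh\in\St(a)$ and $b=hag$. In that case $hg\in\St(b)$.
\end{lemma}
\begin{proof}
Conjugators satisfy $gha=gbh=a$ and $agh=gbh=a$, and symmetrically $hg\in\St(b)$. Conversely, if $gh\in\St(a)$ and $b=hag$, then $gb=ag$, $bh=ha$ and $gbh=a$.
\end{proof}

Suppose that $a=\pi_a\iota_a$, where $\pi_a\colon X\to T_a$ has a left inverse and $\iota_a\colon T_a\to X$ has a right inverse. We call this a \emph{split factorization}, and we call $\iota_a\pi_a\in\End(T_a)$ the \emph{prune} of $a$. For a full transformation it is the restriction of $a$ to its image, as in \cite[\S4.1]{AB}.

\begin{lemma}\label{l:factor}
Let $a$ and $b$ have split factorizations. Then $a\cfn b$ if and only if there are an isomorphism $\theta\colon T_a\to T_b$ and morphisms $g,h$ with
\begin{align}
\iota_ag&=\theta\iota_b, & g\pi_b&=\pi_a\theta,\label{e:g}\\
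\iota_bh&=\theta^{-1}\iota_a, & h\pi_a&=\pi_b\theta^{-1}.\label{e:h}
\end{align}
In that case $\theta^{-1}(\iota_a\pi_a)\theta=\iota_b\pi_b$.
\end{lemma}
\begin{proof}
These equations give $agh=a=gha$ and $hag=b$, so $a\cfn b$. They also give $\iota_a\pi_a\theta=\iota_ag\pi_b=\theta\iota_b\pi_b$.

Conversely, let $g,h$ be conjugators, and choose $\sigma,\rho$ with $\sigma\pi_a=1$ and $\iota_b\rho=1$. From $\pi_a\iota_ag=g\pi_b\iota_b$ we get $\iota_ag\rho=\sigma g\pi_b$. Call this morphism $\theta$. Multiplying the same equation by $\sigma$ alone, and then by $\rho$ alone, gives \eqref{e:g}. Similarly there is $\eta$ with $\iota_bh=\eta\iota_a$ and $h\pi_a=\pi_b\eta$. Now $agh=a$ reads $\pi_a\theta\eta\iota_a=\pi_a\iota_a$, so $\theta\eta=1$. By symmetry $\eta\theta=1$.
\end{proof}

\subsection{Normal forms}

Let $S$ be a semigroup. Idempotents are ordered by $e\le f$ if $ef=fe=e$. For an idempotent $e\in S^1$, let $H_e$ be the group of units of $eS^1e$.

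\begin{defi}
A \emph{support} of $a\in S$ is an idempotent $e\in\St(a)$ such that $e\St(a)e$ is a group. We write $S_e$ for the set of elements of $S$ having $e$ as a support.
\end{defi}

\begin{lemma}\label{l:support}
Suppose that each element of $\St(a)$ has a power in a subgroup of $S^1$. Then the supports of $a$ are the minimal idempotents of $\St(a)$.
\end{lemma}
\begin{proof}
A support is clearly minimal. Let $e$ be minimal and $s\in e\St(a)e$. Let $s^k$ lie in a subgroup with identity $f$, and let $t$ be its inverse there. Then $fa=fs^ka=s^ka=a$ and $ta=ts^ka=a$, and dually. So $f,t\in\St(a)$. Since $f=s^kt=ts^k$, we have $f\le e$, whence $f=e$. Thus $s^k$, and therefore $s$, is invertible in $e\St(a)e$.
\end{proof}

Hence every element has a support if $S$ is finite or, more generally, an epigroup with no infinite descending chain of idempotents. The same holds if all the monoids $\St(a)$ are finite.

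\begin{theorem}\label{t:general}
Let $S$ be a semigroup.
\begin{itemize}
\item[\textup{(1)}] Let $a\in S_e$ and $b\in S_f$. Then $a\cfn b$ if and only if there are $u\in eS^1f$ and $v\in fS^1e$ with $uv=e$, $vu=f$ and $vau=b$.
\item[\textup{(2)}] Suppose that every element of $S$ has a support, as it does when $S$ is finite. Let $E$ consist of one idempotent from each regular $\mathcal{D}$-class of $S^1$. Then each $\frn$-class meets $S_e$ for exactly one $e\in E$, and the intersection is a single orbit of $H_e$ acting by conjugation.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Sufficiency follows from Lemma~\ref{l:stab}. Let $g,h$ be conjugators. We have $gfh\in\St(a)$, since $gfha=gfbh=a=gbfh=agfh$. So $egf$ and $fhe$ are also conjugators, and we may assume that $g\in eS^1f$ and $h\in fS^1e$. Let $k$ be the inverse of $gh$ in the group $e\St(a)e$, and put $u=g$ and $v=hk$. Then $uv=e$ and $vau=b$. By Lemma~\ref{l:stab}, $vu\in\St(b)$. Thus $vu$ is an idempotent of the group $f\St(b)f$, and so equals $f$.

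(2) Recall that idempotents $e,f$ are $\mathcal{D}$-related exactly when $e=uv$ and $f=vu$ for some $u\in eS^1f$ and $v\in fS^1e$. In that case $x\mapsto vxu$ is an isomorphism $eS^1e\to fS^1f$. It carries $S_e$ onto $S_f$, and it sends each element of $S_e$ to a conjugate. So every class meets some $S_e$ with $e\in E$, in a union of $H_e$-orbits. By (1), $e$ is unique and there is only one orbit.
\end{proof}

\section{Conjugacy $\cfn$ in endomorphism monoids}\label{s:end}

Let $G$ be any group and $X$ any left $G$-set. For $a\in\End_G(X)$ and $y\in Xa$, let
\[
F_a(y)=\{K\le G: K\text{ fixes some point of }ya^{-1}\}.
\]

\begin{theorem}\label{t:gset}
In $\End_G(X)$, we have $a\cfn b$ if and only if there is an isomorphism of $G$-sets $\theta\colon Xa\to Xb$ such that $ya\theta=y\theta b$ and $F_a(y)=F_b(y\theta)$ for all $y\in Xa$.
\end{theorem}
\begin{proof}
Let $g,h$ be conjugators. Since $ag=gb$ and $bh=ha$, they restrict to maps $Xa\to Xb$ and $Xb\to Xa$. These are mutually inverse because $agh=a$ and $bhg=b$. Let $\theta$ be the restriction of $g$; then $ya\theta=y\theta b$. If $K$ fixes $x\in ya^{-1}$, then $K$ fixes $xg$, and $xgb=y\theta$. So $F_a(y)\subseteq F_b(y\theta)$, and equality follows by symmetry.

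Conversely, given $\theta$, let $g$ agree with $\theta$ on $Xa$. Choose a point $x$ in each orbit outside $Xa$. Its stabilizer $G_x$ belongs to $F_a(xa)=F_b(xa\theta)$, so it fixes a point $x^*$ with $x^*b=xa\theta$. Put $(k\cdot x)g=k\cdot x^*$ for $k\in G$. This defines $g\in\End_G(X)$ with $ag=gb$. In the same way, extend $\theta^{-1}$ to $h$ with $bh=ha$. Then $gbh=agh=a$ and $hag=bhg=b$.
\end{proof}

The same method settles the $\cfn$ case of \cite[Problems~7.11 and~7.12]{AB}, with no restriction on dimension. In an independence algebra, every subalgebra has a basis, such a basis extends to a basis of the algebra, and every map from a basis into the algebra extends to an endomorphism \cite{Go}.

\begin{theorem}
Let $X$ be an independence algebra, for example a vector space. In $\End(X)$, we have $a\cfn b$ if and only if there is an isomorphism $\theta\colon Xa\to Xb$ with $ya\theta=y\theta b$ for all $y\in Xa$.
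\end{theorem}
\begin{proof}
Necessity is proved as above. For sufficiency, extend a basis of $Xa$ to a basis of $X$. Let $g$ agree with $\theta$ on the first basis and send each further basis element $x$ to a $b$-preimage of $xa\theta$. Then $g$ extends $\theta$ and $ag=gb$. Construct $h$ symmetrically and conclude as before.
\end{proof}

\section{Conjugacy $\cfn$ in finite diagram monoids}\label{s:finite}

A \emph{diagram} from a set $X$ to a set $Y$ is a partition of $X\sqcup Y'$, where $Y'$ is a copy of $Y$. Points of $X$ are \emph{upper} and points of $Y'$ are \emph{lower}. To compose two diagrams, stack them, take the connected components of the resulting \emph{product graph}, and discard the middle points. This gives the partition category, whose endomorphism monoids are the $\Pa_X$. Diagrams whose blocks have at most two points form the partial Brauer category. See \cite{ER} for infinite sets. We write $\bn=\{1,\dots,n\}$.

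A block is \emph{transversal} if it has both upper and lower points. The \emph{rows} of a diagram $a$ are the nonempty sets $s\cap X$, and its \emph{columns} are the nonempty sets $\{y:y'\in s\}$, where $s$ runs over the blocks. A row or column is \emph{marked} if $s$ is transversal. Let $T_a$ be the set of transversal blocks; the \emph{rank} of $a$ is $|T_a|$.

Let $\pi_a\colon X\to T_a$ have the rows of $a$ as its blocks, with each marked row joined to its own element of $T_a$. Define $\iota_a\colon T_a\to Y$ dually. Then $a=\pi_a\iota_a$. For $a\in\Pa_X$ this is a split factorization: to invert a factor on one side, join each $t\in T_a$ to one point of its row or column, and leave all other points as singletons. For $a\in\PB_X$, all these diagrams are in the partial Brauer category.

For $a\in\Pa_X$, a nonempty set $A\subseteq X$ is \emph{connected} if any two of its points are joined by a sequence in $A$ whose consecutive terms share a row or a column. The maximal connected sets are the \emph{components}. An element $p$ is idempotent exactly when $\iota_p\pi_p=1$. Equivalently, the row and column of each transversal block lie in one component, and different transversal blocks give different components (compare \cite[Thm.~5]{DE}).

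The first assertion below is a form of the known description of divisibility in $\Pa_X$ \cite{FL}.

\begin{lemma}\label{l:reduce}
Let $a,p\in\Pa_X$ with $p$ idempotent. Then $p\in\St(a)$ if and only if
\begin{itemize}
\item[\textup{(a)}] each row of $p$ lies in a row of $a$, and each column of $p$ lies in a column of $a$; and
\item[\textup{(b)}] each non-transversal block of $p$ is a block of $a$.
\end{itemize}
In that case $a\cfn c$, where $c=\iota_pa\pi_p$, with conjugators $\pi_p,\iota_p$. The diagram $c$ is obtained from $a$ by deleting the blocks in \textup{(b)} and shrinking each marked row and each marked column of $p$ to a point.
\end{lemma}
\begin{proof}
The equations $pa=a=ap$ give (a) and (b) directly. Conversely, (a) and (b) say that $a=\pi_pc\iota_p$ for the diagram $c$ just described. As $\iota_p\pi_p=1$, it follows that $pa=a=ap$ and $c=\iota_pa\pi_p$. Now apply Lemma~\ref{l:stab}.
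\end{proof}

Let $\Ca$ be one of the following six categories, with objects $\bn$ for $n\ge0$: the partition, partial Brauer and Brauer categories, and their planar subcategories. The planar ones give the planar partition, Motzkin and Jones (Temperley--Lieb) monoids. Write $\Ca_n$ for the endomorphism monoid of $\bn$. If $a$ is in $\Ca$, so are $\pi_a$ and $\iota_a$, provided that $T_a$ is numbered, from left to right in the planar cases. The isomorphisms of $\Ca$ are the permutations in the first three cases and the identities in the others.

\begin{defi}
A \emph{reduction} of $a\in\Ca_n$ replaces $a$ by $\iota_pa\pi_p$, where $p\ne1$ is an idempotent of $\Ca_n$ satisfying (a) and (b). It lowers the number of points. If no reduction is possible, $a$ is \emph{reduced}. A \emph{core} of $a$ is a reduced element obtained from $a$ by a sequence of reductions.
\end{defi}

\begin{theorem}\label{t:diagram}
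The core of an element of $\Ca_n$ is unique up to a permutation of its points, and is unique outright in the planar cases. Two elements are $\frn$-conjugate if and only if their cores agree in this sense. The cores that occur are all the reduced elements of $\Ca_m$ for $0\le m\le n$, with $m\equiv n\pmod2$ in the Brauer and Jones cases.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:reduce}, an element is conjugate in $\Ca$ to each of its cores. If $c$ is reduced, then $\St(c)$ is a finite monoid with one idempotent, hence a group. So if $g,h$ are conjugators for reduced elements $c,d$, then $gh$ and $hg$ are invertible. Therefore $g$ is an isomorphism and $d=g^{-1}cg$. This proves the first two assertions.

The listed values of $m$ are exactly the ranks of the idempotents $p\in\Ca_n$. For such $p$ and reduced $c\in\Ca_m$, the element $\pi_pc\iota_p$ has core $c$.
\end{proof}

\begin{rem}
The Kauffman monoid and the other twisted diagram monoids consist of pairs $(i,a)\in\mathbb{Z}_{\ge0}\times\Ca_n$, where $i$ counts the components discarded in products. They are infinite, but $\St(i,a)\subseteq\{0\}\times\Ca_n$ is finite. So Theorem~\ref{t:general} classifies $\cfn$ in these monoids too.
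\end{rem}

For $\Pa_n$ we recover the normal forms of \cite[\S5.1]{AB}, in the shape needed in \S\ref{s:count}. Call a connected set $A$ \emph{collapsible} if, with at most one exceptional row and at most one exceptional column, the rows and columns meeting $A$ are unmarked and contained in $A$.

\begin{prop}\label{p:collapse}
An element $a\in\Pa_n$ is reduced if and only if it has no collapsible set of size at least $2$ and there is no $x$ for which both $\{x\}$ and $\{x'\}$ are blocks.
\end{prop}
\begin{proof}
Let $A$ be collapsible with $|A|\ge2$. Choose a row $u$ and a column $l$ meeting $A$, taking the exceptional ones if they exist. Let $p$ be the identity off $A$. On $A$, give it the block $(u\cap A)\cup(l\cap A)'$ and the blocks formed by the other rows and columns meeting $A$. If instead $\{x\}$ and $\{x'\}$ are blocks of $a$, let $p$ have these two blocks and be the identity elsewhere. In both cases $p$ gives a reduction.

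Conversely, let $p$ give a reduction, and let $A$ be a component of $p$ on which $p$ is not the identity. At most one row and one column of $p$ in $A$ are marked, so $A$ is collapsible for $a$ by (a) and (b). If $A=\{x\}$, then $\{x\}$ and $\{x'\}$ are blocks of $p$, hence of $a$.
\end{proof}

\section{Conjugacy $\cfn$ in diagram monoids on arbitrary sets}\label{s:infinite}

\subsection{Conjugacy $\cfn$ in $\PB_X$}

Let $a\in\PB_X$. In the product graph of $\iota_a\pi_a$, the middle vertices have degree at most $2$ and the vertices of $T_a\cup T_a'$ have degree $1$. So each $z\in T_a\cup T_a'$ starts a unique maximal path. If $\{z\}$ is a block of the prune, give it the \emph{sign}
\[
\begin{cases}
+1&\text{if the path ends at a singleton block of }\pi_a,\\
0&\text{if the path is infinite},\\
-1&\text{if the path ends at a singleton block of }\iota_a.
\end{cases}
\]
We call the result the \emph{signed prune} of $a$.

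\begin{theorem}\label{t:pb}
Let $X$ be any set. In $\PB_X$, we have $a\cfn b$ if and only if some bijection $T_a\to T_b$ carries the signed prune of $a$ onto that of $b$. The same holds in $\Br_n$, where no signs occur.
\end{theorem}
\begin{proof}
Suppose that $a\cfn b$. Apply Lemma~\ref{l:factor} in the partial Brauer category, and identify $T_a$ with $T_b$ by $\theta$. The prunes are then equal. Let $\{z\}$ be one of their blocks, and let $P$ be the maximal path from $z$ in the stack of the three diagrams $\iota_a,g,\pi_b$. Since $g\pi_b=\pi_a$, the visits of $P$ to the first middle level form the path of $z$ for $a$. Since $\iota_ag=\iota_b$, its visits to the second middle level form the path of $z$ for $b$.

If the sign for $a$ is $-1$, then $P$ ends at a singleton of $\iota_a$. Its last vertex on the second middle level is then a singleton of $\iota_ag$, so the sign for $b$ is $-1$. If the sign for $a$ is $0$, then $P$ is infinite and cannot end at a singleton of $\pi_b$, so the sign for $b$ is not $+1$. Thus the sign for $b$ is at most the sign for $a$. Using $h$ gives the reverse inequality.

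For the converse, we define an idempotent $p\in\PB_X$, working with the components of the product graph of $\iota_a\pi_a$. On those missing $T_a\cup T_a'$, let $p$ agree with $a$. Every other component is a path. If it is finite, with middle vertices $x_1,\dots,x_k$ in order, let $j$ be the odd member of $\{k-1,k\}$. Give $p$ the blocks of $a$ that join $x_i$ to $x_{i+1}$ for $i<j$. Among $x_1,x_1',\dots,x_j,x_j'$, one upper and one lower point remain; let them form a block. Let $p$ be the identity on all other points.

By Lemma~\ref{l:reduce}, $a\cfn c=\iota_pa\pi_p$. The signed prune is unchanged, and every component for $c$ is a path from $T_a\cup T_a'$ with one, two or infinitely many middle vertices. The edges of such a path come alternately from $\iota_c$ and $\pi_c$, so its length is determined by the corresponding signed block. Hence the signed prune determines $c$ up to relabelling, which proves the converse. If $a\in\Br_n$, then $p\in\Br_n$, so the argument applies there too.
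\end{proof}

\begin{rem}\label{r:error}
In $\PB_3$, let $b$ have the blocks $\{1,2\},\{3,1'\},\{2'\},\{3'\}$, and let $c$ consist of $\{3,1'\}$ and singletons. The upper singleton of the prune has sign $-1$ for $b$, but sign $+1$ for every non-idempotent partial permutation of rank $1$. So $b$ and $c$ are not conjugate in $\PB_3$, although they are conjugate in $\Pa_3$ by Corollary~\ref{c:rank} below. The rank $1$ normal forms of \cite[Def.~5.12]{AB} are partial permutations, so the class of $b$ contains none of them, contrary to \cite[Thm.~5.13]{AB}. The reason is that a conjugator in \cite[Lem.~5.1]{AB} can have a block of size $3$.
\end{rem}

\subsection{Conjugacy $\cfn$ in $\Pa_X$}

Let $X$ be nonempty and $a\in\Pa_X$. For a row $u$, let $N(u)$ be the set of columns meeting it, and define $N(l)$ dually for a column $l$. For a set $W$ of rows or of columns, put $N(W)=\bigcup_{w\in W}N(w)$. We call a nonempty $W$ \emph{linked} if any two of its members are joined by a sequence in $W$ whose consecutive terms $w,\bar w$ satisfy $N(w)\cap N(\bar w)\ne\emptyset$. A bijection $\theta\colon T_a\to T_b$ induces bijections between the marked rows and between the marked columns, which we also denote by $\theta$.

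\begin{defi}
A \emph{$\theta$-pair from $a$ to $b$} consists of a map $\phi$ from the columns of $a$ to the columns of $b$, and a map $\psi$ from the rows of $b$ to the rows of $a$, with the following properties.
\begin{itemize}
\item[(R)] For each row $u$ of $a$, either $u$ is unmarked and $\phi$ is constant on $N(u)$, or there is a linked set $W\subseteq u\psi^{-1}$ with $N(u)\phi\subseteq N(W)$, which contains $u\theta$ if $u$ is marked.
\item[(C)] For each column $l$ of $b$, either $l$ is unmarked and $\psi$ is constant on $N(l)$, or there is a linked set $K\subseteq l\phi^{-1}$ with $N(l)\psi\subseteq N(K)$, which contains $l\theta^{-1}$ if $l$ is marked.
\end{itemize}
\end{defi}

\begin{theorem}\label{t:px}
In $\Pa_X$, we have $a\cfn b$ if and only if, for some bijection $\theta\colon T_a\to T_b$, there are a $\theta$-pair from $a$ to $b$ and a $\theta^{-1}$-pair from $b$ to $a$.
\end{theorem}
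\begin{proof}
By Lemma~\ref{l:factor}, it suffices to show that \eqref{e:g} has a solution $g$ if and only if there is a $\theta$-pair from $a$ to $b$. Regard $b$ as a diagram on a disjoint copy $Y$ of $X$. Write $\row(\cdot)$ and $\col(\cdot)$ for the row and column of a point, taken in $a$ for points of $X$ and in $b$ for points of $Y$.

Let $g$ satisfy \eqref{e:g}. In the product graph of $g\pi_b=\pi_a\theta$, a row $w$ of $b$ is connected to at most one row of $a$. Let $w\psi$ be that row, or a fixed default row if there is none. Define $\phi$ dually, from the product graph of $\iota_ag$. If $x$ and $y'$ lie in one block of $g$, then
\[
\row(y)\psi=\row(x)\quad\text{and}\quad\col(x)\phi=\col(y).
\]
Also, each column of $g$ lies in a column of $b$, because $\iota_ag=\theta\iota_b$.

We check (R); the proof of (C) is dual. Let $u$ be a row of $a$. If a non-transversal block of $g$ meets $u$, then it is a block of $g\pi_b$. So it equals $u$, and $u$ is unmarked. The columns in $N(u)$ are then connected to each other in the graph of $\iota_ag$, so $\phi$ is constant on them.

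Otherwise every point of $u$ lies in a transversal block of $g$. Let $W$ be the set of rows of $b$ connected to $u$ in the graph of $g\pi_b$. Then $W\subseteq u\psi^{-1}$ and $N(u)\phi\subseteq N(W)$, and $u\theta\in W$ if $u$ is marked. Any two members of $W$ are joined by a sequence in $W$ whose consecutive terms meet a common column of $g$, hence a common column of $b$. So $W$ is linked.

Conversely, given a $\theta$-pair, let the blocks of $g$ be the nonempty sets
\[
Z_{u,l}=\{x\in u:\col(x)\phi=l\}\cup\{y\in l:\row(y)\psi=u\}',
\]
where $u$ is a row of $a$ and $l$ is a column of $b$. In the graph of $g\pi_b$, label $x\in X$ by $\row(x)$, label $y\in Y$ by $\row(y)\psi$, and label $t\in T_b$ by the row of $t\theta^{-1}$. Labels are constant on the blocks of $g$ and, by (R), on the blocks of $\pi_b$. To obtain $g\pi_b=\pi_a\theta$, it remains to connect the points of each row $u$ to one another, and to the appropriate element of $T_b$ if $u$ is marked.

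In the first alternative of (R), $u$ lies in a single $Z_{u,l}$. In the second, two rows of $W$ that meet a column $l$ both meet $Z_{u,l}$, so the rows of $W$ are connected to each other. Each $x\in u$ is connected to them, since $\col(x)\phi\in N(W)$. If $u$ is marked, then $u\theta\in W$ provides the connection to $T_b$. Thus $g\pi_b=\pi_a\theta$, and dually $\iota_ag=\theta\iota_b$.
\end{proof}

For finite $X$, the next result is \cite[Cors.~5.9 and~5.10]{AB}.

\begin{cor}\label{c:rank}
If $|X|\ge2$, then $\Pa_X$ has exactly three $\frn$-classes of rank at most $1$: the elements of rank $0$, the idempotents of rank $1$, and the other elements of rank $1$.
\end{cor}
\begin{proof}
The three sets are nonempty and have different prunes. Let $a,b$ belong to the same one. By symmetry, it is enough to find a $\theta$-pair from $a$ to $b$. In rank $0$, take any constant maps. In rank $1$, let $u_a,l_a$ and $u_b,l_b$ be the marked rows and columns.

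If $a,b$ are idempotent, let $\phi$ and $\psi$ be constant with values $l_b$ and $u_a$. Take for $W$ the rows in the component of $u_b$, and for $K$ the columns in the component of $l_a$.

Otherwise $u_a$ and $l_a$ lie in different components, as do $u_b$ and $l_b$. Let $\phi$ send the columns in the component of $u_a$ to one member of $N(u_b)$, and all other columns to $l_b$. Let $\psi$ send the rows in the component of $l_b$ to one member of $N(l_a)$, and all other rows to $u_a$. Take $W=\{u_b\}$ and $K=\{l_a\}$.
\end{proof}

\subsection{The failure of normal forms in infinite $\Pa_X$}

Let $X$ be infinite. Fix disjoint sets $T$ and $V$ with $2\le|T|\le|X|=|V|$, fix $t_0\in T$, and put $L=T\cup V$. For a simple graph $\Gamma$ with vertex set $V$, let $U_\Gamma=T\sqcup(E(\Gamma)\times V)$ and define
\[
N(t_0)=L,\qquad N(t)=T\quad(t\in T\setminus\{t_0\}),\qquad N(\{x,y\},i)=T\cup\{x,y\}.
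\]
The set $\{(u,l):u\in U_\Gamma,\ l\in N(u)\}$ has cardinality $|X|$, and we identify it with $X$. Let $a_\Gamma\in\Pa_X$ have the fibres of the first coordinate as its rows and the fibres of the second as its columns. Its transversal blocks join row $t$ to column $t$, for $t\in T$. Thus $a_\Gamma$ has rank $|T|$, and $N$ has the same meaning as before.

A \emph{homomorphism} of graphs is a map of vertices that sends edges to edges.

\begin{theorem}\label{t:gadget}
We have $a_\Gamma\cfn a_\Delta$ if and only if there are homomorphisms $\Gamma\to\Delta$ and $\Delta\to\Gamma$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:px}, it suffices to show that a homomorphism $\Gamma\to\Delta$ yields a $\theta$-pair from $a_\Gamma$ to $a_\Delta$ with $\theta=1$, and that every $\theta$-pair yields a homomorphism.

Let $\phi$ be a homomorphism, extended to $L$ by fixing $T$. Since $|E(\Gamma)\times V|\le|V|$, there is an injection $j\colon U_\Gamma\to U_\Delta$ that fixes $T$ and sends each $(e,i)$ into $\{e\phi\}\times V$. Note that $N(uj)=N(u)\phi$ for $u\ne t_0$. Let $\psi$ be $j^{-1}$ on the image of $j$, and let it take the value $t_0$ elsewhere. Then (R) holds with $W=\{uj\}$.

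Let $l$ be a column of $a_\Delta$. If $l\notin L\phi$, then $l$ is unmarked and $N(l)\psi=\{t_0\}$. If $l\in L\phi$, take $K=l\phi^{-1}$, which is linked through the row $t_0$. For $w\in N(l)$, either $w\psi=t_0\in N(K)$, or $w=uj$ with $l\in N(u)\phi$, so that $w\psi=u\in N(K)$. Thus (C) holds.

Now let $(\phi,\psi)$ be any $\theta$-pair. By (R) and (C), both $\phi$ and $\psi$ permute $T$. Let $\{x,y\}$ be an edge of $\Gamma$ and let $u=(\{x,y\},i)$. Since $|T|\ge2$, the map $\phi$ is not constant on $N(u)$. By (R), $u=w\psi$ for some $w$. As $u\notin T$, we have $w\notin T$, so $N(w)=T\cup\{\bar x,\bar y\}$ for an edge $\{\bar x,\bar y\}$ of $\Delta$.

The column $\bar x$ meets both $w$ and $t_0$, and $w\psi\ne t_0\psi$. By (C), $u\in N(\bar x\phi^{-1})$, that is, $\bar x\in N(u)\phi=T\cup\{x\phi,y\phi\}$. The same holds for $\bar y$, so $\{x\phi,y\phi\}=\{\bar x,\bar y\}$. Hence $\phi$ is a homomorphism on the non-isolated vertices of $\Gamma$, and the isolated vertices can be sent anywhere.
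\end{proof}

An analytic equivalence relation on a standard Borel space is \emph{complete} if every analytic equivalence relation is Borel reducible to it. Louveau and Rosendal \cite[Thm.~3.5]{LR} proved that the existence of a homomorphism is a complete analytic quasi-order on countable graphs. It follows that homomorphic equivalence is a complete analytic equivalence relation. For countable $X$, we regard $\Pa_X$ as a closed subset of the space of binary relations on $X\cup X'$.

\begin{cor}\label{c:analytic}
Let $X$ be countably infinite and $2\le k\le\aleph_0$. The restriction of $\cfn$ to the elements of $\Pa_X$ of rank $k$ is a complete analytic equivalence relation. In particular, there is no Borel map $F$ from these elements to countable structures such that $a\cfn b$ if and only if $F(a)\cong F(b)$.
\end{cor}
\begin{proof}
Multiplication and rank are Borel, so the relation is analytic. Take $|T|=k$. The points of all the $a_\Gamma$ lie in one countable set. Fix an enumeration of it, and identify the points of each $a_\Gamma$ with $X$ in the induced order. Then $\Gamma\mapsto a_\Gamma$ is Borel, and Theorem~\ref{t:gadget} gives completeness.

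Some analytic equivalence relation has a non-Borel class, so every complete one does. On the other hand, isomorphism classes of countable structures are Borel \cite[\S16.C]{Ke}. So $F$ cannot exist.
\end{proof}

\section{The number of $\frn$-classes of $\Pa_n$}\label{s:count}

Let $B_k$ be the $k$th Bell number. Define $r$ by $re^r=2n$, and put $\mu=e^r=2n/r$. Thus $r\sim\log n$. The letter $C$ denotes a constant independent of $n$, which may change from line to line.

We use three standard facts. The first is Dobi\'nski's formula, in the form underlying \cite{St}: a family $\mathcal{A}$ of partitions of a finite set $\Omega$ has size
\begin{equation}\label{e:dob}
|\mathcal{A}|=\frac1e\sum_{v\ge0}\frac1{v!}\,\bigl|\{f\colon\Omega\to\{1,\dots,v\}:\ker f\in\mathcal{A}\}\bigr|.
\end{equation}
The other two are
\begin{equation}\label{e:bell}
B_k\le k!\,x^{-k}\exp(e^x)\quad(x>0),\qquad B_{2n}=(2n)!\,r^{-2n}e^{o(n)}.
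\end{equation}
They follow from the generating function $\exp(e^x-1)$ and its saddle-point expansion \cite[\S VIII.5]{FS}.

By \eqref{e:dob}, $\gamma_v=v^{2n}/(e\,v!\,B_{2n})$ is a probability distribution. Let $I=\{v:|v-\mu|\le n^{2/3}\}$. The function $\log(\gamma_{v+1}/\gamma_v)=2n\log(1+1/v)-\log(v+1)$ is decreasing. At $v=\mu+d$ with $|d|\sim n^{2/3}/2$, it equals $-(1+o(1))d(r+1)/\mu$, which exceeds $n^{-1/3}$ in absolute value. So $\gamma_v$ decays geometrically beyond these two points, and
\begin{equation}\label{e:tail}
\sum_{v\notin I}\bigl(\gamma_v+(v+1)\gamma_{v+1}\bigr)=O\bigl(\exp(-n^{1/4})\bigr).
\end{equation}

Call $a\in\Pa_n$ \emph{simple} if no two points of $\bn$ share both a row and a column. Let $s(a)$ be the number of singleton blocks of $a$, and put $t_n(y)=\sum y^{s(a)}$, summed over the simple elements.

\begin{lemma}\label{l:simple}
For fixed $y\in[0,1]$, we have $t_n(y)\sim B_{2n}\exp\bigl((y-1)r-r^2/8\bigr)$.
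\end{lemma}
\begin{proof}
Expand $y^{s(a)}=\sum_J(y-1)^{|J|}$, where $J$ runs over the sets of singletons of $a$. An index $x$ with $x$ or $x'$ in $J$ cannot violate simplicity. Applying \eqref{e:dob} to the points outside $J$, we get $t_n(y)=e^{-1}\sum_v\Phi(v)/v!$. Here, with $w=v+y-1$ and $(\cdot)_k$ denoting a falling factorial,
\[
\Phi(v)=\sum_k\binom nk(v^2)_{n-k}\bigl(2v(y-1)+(y-1)^2\bigr)^k=n!\,[z^n]\,e^{w^2z}\bigl((1+z)e^{-z}\bigr)^{v^2}.
\]
Since $|\Phi(v)|\le(v+1)^{2n}$, the terms with $v\notin I$ contribute $O(B_{2n}\exp(-n^{1/4}))$ by \eqref{e:tail}.

Let $v\in I$. On the circle $z=ne^{i\tau}/w^2$ we have, uniformly,
\[
v^2(\log(1+z)-z)=-v^2z^2/2+O(r^4/n)=-r^2e^{2i\tau}/8+o(1).
\]
Cauchy's formula therefore gives
\[
\Phi(v)=\frac{n!\,e^nw^{2n}}{2\pi n^n}\int_{-\pi}^{\pi}\exp\bigl(n(e^{i\tau}-1-i\tau)-r^2e^{2i\tau}/8+o(1)\bigr)\,d\tau .
\]
For $|\tau|\le n^{-2/5}$ the integrand is $(1+o(1))\exp(-n\tau^2/2-r^2/8)$. Elsewhere its modulus is at most $\exp(-n^{1/5}/C)$. By Stirling's formula,
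\[
\Phi(v)\sim w^{2n}e^{-r^2/8}\sim v^{2n}e^{(y-1)r-r^2/8}.
\]
Summing over $I$ completes the proof.
\end{proof}

From now on $y=1/10$ and $t_n=t_n(y)$. Call a quantity \emph{negligible} if it is $O(n^{-1/4}t_n)$. Since $t_n\sim e^{r/10}t_n(0)$ and $e^r=o(n)$, a negligible quantity is $o(t_n(0))$. Note also that $t_n=B_{2n}e^{-O(r^2)}$.

Replacing $n$ by $n-1$ changes $r$ by $O(1/n)$. So $t_{n-1}/t_n$ and $t_{n-1}(0)/t_n(0)$ are both asymptotic to
\[
B_{2n-2}/B_{2n}=\sum_{v\ge1}\gamma_vv^{-2}\sim r^2/(4n^2).
\]
Multiplying such ratios and using $(n)_m\ge(n/e)^m$, we obtain
\begin{equation}\label{e:ratio}
t_{n-m}\le(Cr^2/n^2)^m\,t_n\qquad(0\le m\le n).
\end{equation}

Call a singleton block $\{x\}$ \emph{anchored} if $x'$ is the only lower point of a transversal block. Define anchored singletons $\{x'\}$ dually. All other singleton blocks are \emph{loose}, and $\ell(a)$ is their number. By Proposition~\ref{p:collapse}, a reduced element is simple and has no loose singletons. Indeed, if $\{x\}$ is a block and another point $z$ shares a column with $x$, then $\{x,z\}$ is collapsible.

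\begin{lemma}\label{l:anchored}
The sum of $y^{\ell(a)}$ over the simple $a\in\Pa_n$ having an anchored singleton is negligible. Consequently, the sum of $y^{\ell(a)}$ over all simple $a\in\Pa_n$ is at most $Ct_n$, for every $n\ge0$.
\end{lemma}
\begin{proof}
Let $\nu(a)$ be the number of non-transversal blocks. We first show that only $O(B_{2n}\exp(-n^{1/4}))$ elements of $\Pa_n$ have $\nu(a)>n^{2/3}$. Let $v\in I$ and $k=\lceil n^{2/3}/2\rceil$, and choose $f$ in \eqref{e:dob} uniformly at random. If $\nu(\ker f)>n^{2/3}$, then some $k$ values are missed by all upper points or by all lower points. Since $ve^{-n/v}=O(\sqrt n)$, this has probability at most $2\binom vke^{-kn/v}\le e^{-k}$ for large $n$. The claim follows from \eqref{e:tail}.

Let $a$ be simple with exactly $j\ge1$ anchored singletons. They belong to $j$ different indices $x$. Deleting $x$ and $x'$ for these indices leaves a simple $c$ with $s(c)\le\ell(a)+j$. To recover $a$, insert the indices one at a time. At each step we choose which of $x,x'$ is the singleton, and we put the other point in a new block or in an existing non-transversal block. So the required sum is at most
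\[
\sum_{j\ge1}\frac{n^j}{j!\,y^j}\sum_{c\in\Pa_{n-j}\text{ simple}}y^{s(c)}\min\{2\nu(c)+4j,\ 4n\}^j.
\]
By \eqref{e:ratio}, the terms with $j>r^3$ contribute at most $t_n\sum_{j>r^3}(Cr^2)^j/j!$. Those with $j\le r^3$ and $\nu(c)\le n^{2/3}$ contribute at most $t_n\sum_{1\le j\le r^3}(Cr^2n^{-1/3})^j$. By the claim, the rest contribute at most $B_{2n}\exp(O(r^4)-(n/2)^{1/4})$. All three amounts are negligible.

The last assertion follows because $\ell(a)=s(a)$ when no singleton is anchored.
\end{proof}

\begin{lemma}\label{l:labelled}
The number of reduced elements of $\Pa_n$ is $(1+o(1))t_n(0)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:anchored}, the reduced elements with a singleton are negligible in number. It remains to prove the same for the simple elements $a$ that have no singleton and are not reduced.

Such an $a$ has a collapsible set $A$ of size $m\ge2$. In fact $m\ge3$. For if two points share a row, they lie in different columns, and if they form a collapsible set, one of these columns is a singleton block; the other case is dual.

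The restriction $c$ of $a$ to the complement of $A$ is simple and has at most two singletons. The element $a$ is determined by $A$, by $c$, by the row and column partitions of $A$ with one distinguished part each, and by the way these two parts are attached. So for given $m$ there are at most
\[
D_m=\binom nm(mB_m)^2(2n)^2\min\{y^{-2}t_{n-m},\ B_{2n-2m}\}
\]
possibilities. By \eqref{e:ratio}, and \eqref{e:bell} with $x=\log m$,
\[
D_m\le n^2\left(\frac{Cmr^2}{n\log^2m}\right)^{m}t_n .
\]
The sum over $3\le m\le\sqrt n$ is $O(r^{10}n^{-1/2}t_n)$. For a small enough constant $\delta>0$, we have $D_m\le n^22^{-m}t_n$ whenever $\sqrt n<m\le\delta n$. For $m>\delta n$, use \eqref{e:bell} with $x=r$:
\[
D_m\le e^{o(n)}B_{2n}\,\frac{\binom nm}{\binom{2n}{2m}\binom{2m}{m}}\le e^{o(n)}2^{-\delta n}B_{2n}.
\]
Hence $\sum_mD_m$ is negligible.
\end{proof}

\begin{lemma}\label{l:rigid}
The number of pairs $(\sigma,a)$, where $a\in\Pa_n$ is reduced and $\sigma\ne1$ is a permutation of $\bn$ preserving $a$, is negligible.
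\end{lemma}
\begin{proof}
Suppose that $\sigma$ moves $m\ge2$ points, in $k\le m/2$ cycles. There are at most $(2n)^m/k!$ such permutations. The restriction $c$ of $a$ to the fixed points is simple. At most $2m$ blocks lose points in this restriction. Each of them can become a singleton, and can cause at most two anchored singletons to become loose. So $\ell(c)\le6m$, and by Lemma~\ref{l:anchored} there are at most $C^mt_{n-m}$ possibilities for $c$.

Rebuild $a$ from $c$ by adding, for each nontrivial cycle $O$, first $O$ and then $O'$. Each intermediate partition is $\sigma$-invariant. So either a chosen point of the new cycle joins an existing block, which determines the placement of the whole cycle, or the cycle is split into new blocks, in at most $m$ ways. This gives at most $3n$ choices. At most $2m$ existing blocks are moved by $\sigma$, so at most $3m$ of the choices do not put the cycle into an existing block fixed by $\sigma$.

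Since $a$ is simple, $O$ and $O'$ cannot both go into fixed blocks. Thus there are at most $18mn$ choices for the two together. As $\sum_{k\le m/2}(18mn)^k/k!\le n^{m/2}e^{18m}$, the number of pairs is at most
\[
\sum_{m=2}^n(Cn^{3/2})^mt_{n-m}\le t_n\sum_{m\ge2}(Cr^2n^{-1/2})^m,
\]
which is negligible.
\end{proof}

\begin{theorem}\label{t:count}
As $n\to\infty$, the number of natural conjugacy classes of $\Pa_n$ is asymptotic to
\[
\frac{B_{2n}}{n!}\exp\left(-r-\frac{r^2}{8}\right),\qquad\text{where }re^r=2n .
\]
\end{theorem}
\begin{proof}
Let $\kappa_n$ be the number of orbits of the symmetric group on the reduced elements of $\Pa_n$. By the orbit-counting lemma and Lemmas~\ref{l:labelled} and~\ref{l:rigid}, $\kappa_n\sim t_n(0)/n!$. In particular $\kappa_{n-1}/\kappa_n\sim r^2/(4n)\to0$. By Theorem~\ref{t:diagram}, the number of classes is $\sum_{m\le n}\kappa_m\sim\kappa_n$. Now apply Lemma~\ref{l:simple} with $y=0$.
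\end{proof}

\section{Problems}\label{s:problems}

Theorem~\ref{t:count} is only asymptotic. We have not found the exact enumeration requested in \cite[Problems~7.7 and~7.8]{AB}.

\begin{que}
Find an exact formula or a functional equation for the numbers $\kappa_n$.
\end{que}

In the planar cases, Theorem~\ref{t:diagram} gives canonical representatives, but neither a count nor an efficient way to find a reduction.

\begin{que}
How many reduced elements does the Jones monoid of degree $n$ have? Can cores in this monoid be computed in time polynomial in $n$?
\end{que}

\begin{thebibliography}{99}

\bibitem{AB} J. Ara\'ujo, W. Bentz, M. Kinyon, J. Konieczny, A. Malheiro and V. Mercier, Conjugacy in abstract semigroups, transformation and diagram monoids, and conjugacy growth, arXiv:2301.04252.

\bibitem{AB2} J. Ara\'ujo, W. Bentz, M. Kinyon, J. Konieczny, A. Malheiro and V. Mercier, The inverse monoid of partial inner automorphisms of a semigroup, arXiv:2605.00041.

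\bibitem{CPS} P. Cameron, T. Prellberg and D. Stark, Asymptotic enumeration of 2-covers and line graphs, arXiv:0707.0664.

\bibitem{DE} I. Dolinka, J. East, A. Evangelou, D. FitzGerald, N. Ham, J. Hyde and N. Loughlin, Enumeration of idempotents in diagram semigroups and algebras, \emph{J. Combin. Theory Ser. A} \textbf{131} (2015), 119--152.

\bibitem{ER} J. East and N. Ru\v{s}kuc, Congruences on infinite partition and partial Brauer monoids, arXiv:1809.07427.

\bibitem{FL} D. G. FitzGerald and K. W. Lau, On the partition monoid and some related semigroups, \emph{Bull. Aust. Math. Soc.} \textbf{83} (2011), 273--288.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Go} V. Gould, Independence algebras, \emph{Algebra Universalis} \textbf{33} (1995), 294--318.

\bibitem{HN} P. Hell and J. Ne\v{s}et\v{r}il, The core of a graph, \emph{Discrete Math.} \textbf{109} (1992), 117--126.

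\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ko} J. Konieczny, A new definition of conjugacy for semigroups, \emph{J. Algebra Appl.} \textbf{17} (2018), 1850032.

\bibitem{LR} A. Louveau and C. Rosendal, Complete analytic equivalence relations, \emph{Trans. Amer. Math. Soc.} \textbf{357} (2005), 4839--4866.

\bibitem{St} A. J. Stam, Generation of a random partition of a finite set by an urn model, \emph{J. Combin. Theory Ser. A} \textbf{35} (1983), 231--240.

\end{thebibliography}

\end{document}
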